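\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark*}{Remark}

\newcommand{\mA}{\mathscr{A}}
\newcommand{\mM}{\mathscr{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sfO}{\mathsf{O}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Aex}{\mA_{\{\overline{1}\}}^{\veebar}}

\title[The Andrews--Chern quadruple summation]{A quadratic identity and the Andrews--Chern quadruple summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrews and Chern evaluated a trivariate quadruple summation by means of well-poised basic hypergeometric series, and deduced a relation between overpartitions and $4$-regular partitions into distinct parts. We give a short proof of their evaluation from an identity between quadratic polynomials and Euler's two product expansions. The partition relation then follows by subtracting a staircase. The argument also proves, in a few lines, the Alladi--Andrews--Gordon key identity for G\"ollnitz's theorem.

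\smallskip
\noindent\textbf{2020MSC}. 11P84, 05A17.
\end{abstract}

\maketitle

\section{Introduction}

An identity of Rogers--Ramanujan type equates an infinite product with a $q$-series having a quadratic exponent. The series usually enumerates partitions with difference conditions, and the product enumerates partitions with congruence conditions. With the customary notation
\[
(A;q)_n:=\prod_{k=0}^{n-1}(1-Aq^k),\qquad
(A_1,\ldots,A_\ell;q)_n:=\prod_{j=1}^{\ell}(A_j;q)_n,
\]
where $n=\infty$ is allowed, the most elementary examples are Euler's expansions \cite[Eqs.~(2.2.5), (2.2.6)]{And1976}:
\begin{equation}\label{eq:Euler}
\frac{1}{(z;q)_\infty}=\sum_{n\ge0}\frac{z^n}{(q;q)_n},\qquad
(-z;q)_\infty=\sum_{n\ge0}\frac{z^nq^{\binom n2}}{(q;q)_n}.
\end{equation}
Our purpose is to prove a quadruple summation of Andrews and Chern \cite[Theorem 1.1]{AC} while quoting nothing beyond \eqref{eq:Euler}. For $\bn=(n_1,n_2,n_3,n_4)\in\mathbb{Z}_{\ge0}^4$, put
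\begin{align*}
|\bn|&:=n_1+n_2+n_3+n_4,\\
D(\bn)&:=(q^2;q^2)_{n_1}(q^2;q^2)_{n_2}(q^4;q^4)_{n_3}(q^4;q^4)_{n_4},\\
Q(\bn)&:=4\binom{n_1}{2}+6\binom{n_2}{2}+4\binom{n_3}{2}+8\binom{n_4}{2}+4\sum_{1\le i<j\le4}n_in_j.
\end{align*}

\begin{theorem}[Andrews--Chern]\label{th:main}
We have
\begin{multline}\label{eq:main}
(-xq;q^2)_\infty(-yq^2;q^4)_\infty\\
=\sum_{\bn}\frac{x^{n_1+n_2+2n_4}y^{n_2+n_3}q^{Q(\bn)+n_1+3n_2+2n_3+4n_4}\big(1+x^2yq^{6+8|\bn|}\big)}{D(\bn)}.
\end{multline}
\end{theorem}

We treat all identities as identities of formal power series. Both sides of \eqref{eq:main} converge absolutely for $|q|<1$ and all complex $x$ and $y$, so the analytic version follows.

The product in \eqref{eq:main} generates the partitions into distinct parts that are \emph{$4$-regular}, that is, free of multiples of $4$. The sum generates certain \emph{overpartitions} \cite{CL}, which are partitions in which one copy of each part size is allowed to carry an overline.

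\begin{definition}
An overpartition belongs to $\mA$ if
\begin{enumerate}
\item all of its overlined parts are odd;
\item any two of its parts differ by at least $4$, and by more than $4$ when the larger of the two is overlined or is a multiple of $4$.
\end{enumerate}
For a set $E$ of parts, $\mA_E$ consists of the members of $\mA$ with no part in $E$. The set $\Aex$ is defined like $\mA_{\{\overline1\}}$, except that the pair of parts $1,\overline5$ is exempt from (2).
\end{definition}

Following \cite{AC}, we write $|\lambda|$ for the sum of the parts of $\lambda$, $\sharp(\lambda)$ for their number, $\sfO(\lambda)$ for the number of overlined ones, and $\sharp_{r,M}(\lambda)$ for the number of those, overlined or not, that are congruent to $r$ modulo $M$.

\begin{theorem}[Andrews--Chern]\label{th:partition}
Let $A(n,m,\ell)$ be the number of $\lambda\in\Aex$ with
\[
|\lambda|=n,\qquad \sharp_{1,2}(\lambda)+2\sharp_{0,4}(\lambda)=m,\qquad \sharp_{2,4}(\lambda)+\sfO(\lambda)=\ell.
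\]
Let $B(n,m,\ell)$ be the number of $4$-regular partitions of $n$ into distinct parts, of which $m$ are odd and $\ell$ are even. Then $A(n,m,\ell)=B(n,m,\ell)$.
\end{theorem}

This is \cite[Theorem 1.2]{AC}, and it unifies two earlier results of Andrews, recorded there as Theorems A1 and A2.

In \cite{AC}, a $q$-Borel operator is used to exchange \eqref{eq:main} for a second quadruple sum. Three of the four summations are carried out, and the last is evaluated by two formulas from Andrews' theory of well-poised series \cite{And1968}. Theorem \ref{th:partition} further requires a system of seven $q$-difference equations arising from a linked partition ideal.

Here we never sum over an individual index. We group the terms of \eqref{eq:main} according to $|\bn|$, which reveals a symmetry in three parameters. The whole evaluation then comes down to
\begin{equation}\label{eq:quad}
(1+a)(1+abct^2)=(1+abt)(1+act)+a(1-bt)(1-ct).
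\end{equation}

The symmetric identity that results, Theorem \ref{th:sym}, is not new in content. After a shift of indices (see Section \ref{sec:conclusion}) it is the \emph{key identity} of Alladi, Andrews and Gordon \cite{AAG} for G\"ollnitz's theorem \cite{Gol}. The first proof of the key identity used Watson's transformation and Bailey's ${}_6\psi_6$ sum. Later proofs by Alladi and Andrews \cite{AA} and by Alladi and Berkovich \cite{AB} use Jackson's ${}_6\phi_5$ sum. Nearest in spirit to our argument are the recursive proofs of Riese \cite{Rie} and of Berkovich and Riese \cite{BR}, in which recurrences for multiple sums are found by computer; our account of this history, including \cite{Rie}, follows \cite{AAB,BR}. It is also known that dilations of the theorem in \cite{AAG} relate $4$-regular partitions into distinct parts to overpartitions; see Konan's discussion of a result of Alladi in \cite[Section 5]{Kon}. What we contribute is the reduction of \eqref{eq:main} to the symmetric identity, and the proof of the latter from \eqref{eq:quad}. None of the results just mentioned is used.

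\section{A symmetric identity}

Define $f_n=f_n(a,b,c)\in\mathbb{Z}[[a,b,c,q]]$ by
\begin{equation}\label{eq:F}
F(t)=\sum_{n\ge0}f_nt^n:=\frac{(-abt,-act,-bct;q)_\infty}{(at,bt,ct;q)_\infty}.
\end{equation}

\begin{theorem}\label{th:sym}
We have
\begin{equation}\label{eq:sym}
\sum_{n\ge0}q^{\binom n2}\big(1+abcq^{2n}\big)f_n=(-a,-b,-c;q)_\infty.
\end{equation}
\end{theorem}

For the proof we use the $q$-Borel map
\[
\cL\Big(\sum_{n\ge0}u_nt^n\Big):=\sum_{n\ge0}q^{\binom n2}u_n,
\]
which is well defined and linear over $\mathbb{Z}[[a,b,c,q]]$. It is a standard device, and a relative of it acting on $x$ and $y$ appears in \cite[Section 3]{AC}. Since $\binom{n+1}{2}=\binom n2+n$ and $\binom{n+2}{2}=\binom n2+2n+1$, every series $U(t)=\sum u_nt^n$ satisfies
\begin{equation}\label{eq:rules}
\begin{gathered}
\cL\big(tU(t)\big)=\cL\big(U(qt)\big),\\
\cL\big(tU(qt)\big)=\sum_{n\ge0}q^{\binom n2+2n}u_n,\qquad
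\cL\big(t^2U(t)\big)=\sum_{n\ge0}q^{\binom n2+2n+1}u_n.
\end{gathered}
\end{equation}

\begin{proof}
Call the left-hand side $S(a,b,c)$, and replace $a$ by $aq$ in $F(t)$ to get
\[
G(t):=\frac{(-abqt,-acqt,-bct;q)_\infty}{(aqt,bt,ct;q)_\infty}.
\]
Directly from the products,
\begin{align*}
(1+abt)(1+act)\,G(t)&=(1-at)\,F(t),\\
(1-bt)(1-ct)\,G(t)&=(1+bct)\,F(qt).
\end{align*}
Hence \eqref{eq:quad}, multiplied by $G(t)$, reads
\[
(1+a)(1+abct^2)\,G(t)=F(t)+abct\,F(qt)+a\big(F(qt)-tF(t)\big).
\]
Apply $\cL$ and use \eqref{eq:rules}. The left-hand side becomes $(1+a)S(aq,b,c)$. On the right, the first two terms give $S(a,b,c)$ and the last gives $0$. Thus
\begin{equation}\label{eq:rec}
S(a,b,c)=(1+a)\,S(aq,b,c).
\end{equation}
Iterating, and noting that $S(aq^N,b,c)\equiv S(0,b,c)\pmod{q^N}$, we obtain
\[
S(a,b,c)=(-a;q)_\infty\,S(0,b,c).
\]
As $S$ is symmetric in $a,b,c$, the same step removes $b$ and then $c$. Finally, $S(0,0,0)=1$.
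\end{proof}

\section{Proof of Theorem \ref{th:main}}

By \eqref{eq:Euler},
\begin{align*}
P(u_1,u_2,u_3,u_4;t)&:=\frac{(-u_2t;q^2)_\infty(-u_4t;q^4)_\infty}{(u_1t;q^2)_\infty(u_3t;q^4)_\infty}\\
&\phantom{:}=\sum_{\bn}\frac{u_1^{n_1}u_2^{n_2}u_3^{n_3}u_4^{n_4}q^{2\binom{n_2}{2}+4\binom{n_4}{2}}}{D(\bn)}\,t^{|\bn|}.
\end{align*}
Also $Q(\bn)=4\binom{|\bn|}{2}+2\binom{n_2}{2}+4\binom{n_4}{2}$. So, with $[t^n]$ denoting the coefficient of $t^n$,
\begin{equation}\label{eq:layer}
q^{4\binom n2}\,[t^n]P(u_1,u_2,u_3,u_4;t)=\sum_{|\bn|=n}\frac{u_1^{n_1}u_2^{n_2}u_3^{n_3}u_4^{n_4}q^{Q(\bn)}}{D(\bn)}.
\end{equation}

Now substitute $(a,b,c,q)\mapsto(xq,xq^3,yq^2,q^4)$ in Theorem \ref{th:sym}. Then $F(t)$ turns into
\begin{equation}\label{eq:p}
\frac{(-x^2q^4t,-xyq^3t,-xyq^5t;q^4)_\infty}{(xqt,xq^3t,yq^2t;q^4)_\infty}
=P(xq,xyq^3,yq^2,x^2q^4;t)=:\sum_{n\ge0}p_nt^n,
\end{equation}
and \eqref{eq:sym} turns into
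\begin{equation}\label{eq:grouped}
\sum_{n\ge0}q^{4\binom n2}\big(1+x^2yq^{6+8n}\big)p_n=(-xq;q^2)_\infty(-yq^2;q^4)_\infty.
\end{equation}
In view of \eqref{eq:layer}, this is \eqref{eq:main}.\qed

\section{Generating functions via a staircase}

The product $P$ also explains the partition theory. The tool is the classical subtraction of a staircase, called Euler subtraction in \cite[Section 4]{AAB}. We list the parts of an overpartition in increasing order, with $\overline k$ placed before $k$. Let $\mM$ be the set of overpartitions whose overlined parts are odd and in which no multiple of $4$ is repeated.

\begin{lemma}\label{le:stair}
Setting $\mu_i=\lambda_i-4(i-1)$, with overlines kept in place, defines a bijection $\lambda\mapsto\mu$ from $\mA$ to $\mM$. It preserves the first part, the number of parts, and the residue modulo $4$ of each part. Moreover, $|\lambda|=|\mu|+4\binom{\sharp(\lambda)}{2}$.
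\end{lemma}

\begin{proof}
Condition (2) need only be imposed on neighboring parts, since other parts then differ by at least $8$. In terms of $\mu$, it says that $\mu_i\le\mu_{i+1}$, with strict inequality if $\mu_{i+1}$ is overlined or is a multiple of $4$. Equivalently, $\mu$ is weakly increasing, only the first copy of a number can be overlined, and multiples of $4$ do not repeat. Together with (1), this says precisely that $\mu$ is the listing of a member of $\mM$. The other assertions are clear.
\end{proof}

The parts of a member of $\mM$ are of four kinds, which can be chosen independently: non-overlined odd parts (repeatable), overlined odd parts (distinct), parts congruent to $2$ modulo $4$ (repeatable), and multiples of $4$ (distinct). These correspond to the factors of $P$ containing $u_1$, $u_2$, $u_3$ and $u_4$, respectively, with $t$ marking the number of parts. We thereby recover all four formulas of \cite[Theorem 5.1]{AC}.

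\begin{theorem}\label{th:gf}
Let $E$ be one of
\[
\varnothing,\qquad\{\overline1\},\qquad\{\overline1,1\},\qquad\{\overline1,1,2,\overline3\},
\]
and let $(\beta_1,\beta_2,\beta_3,\beta_4)$ be, respectively,
\[
(1,1,2,4),\qquad(1,3,2,4),\qquad(3,3,2,4),\qquad(3,5,6,4).
\]
Then
\[
\sum_{\lambda\in\mA_E}x^{\sharp(\lambda)}y_1^{\sharp_{2,4}(\lambda)}y_2^{\sharp_{0,4}(\lambda)}z^{\sfO(\lambda)}q^{|\lambda|}
=\sum_{\bn}\frac{x^{|\bn|}y_1^{n_3}y_2^{n_4}z^{n_2}q^{Q(\bn)+\sum_{i=1}^4\beta_in_i}}{D(\bn)}.
\]
\end{theorem}

\begin{proof}
Each $E$ is an initial segment of $\overline1,1,2,\overline3,3,4,\ldots$, so whether an overpartition in $\mA$ or $\mM$ avoids $E$ depends only on its first part. Lemma \ref{le:stair} therefore matches $\mA_E$ with the members of $\mM$ that avoid $E$. For these, $\beta_i$ is the least permitted part of the $i$-th kind, so their generating function is
\[
P\big(xq^{\beta_1},xzq^{\beta_2},xy_1q^{\beta_3},xy_2q^{\beta_4};t\big).
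\]
Restoring the staircase replaces $t^n$ by $q^{4\binom n2}$, and \eqref{eq:layer} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:partition}}

Give an overpartition $\lambda$ the weight $x^{\sharp_{1,2}(\lambda)+2\sharp_{0,4}(\lambda)}y^{\sharp_{2,4}(\lambda)+\sfO(\lambda)}q^{|\lambda|}$. Apart from the power of $q$, parts of the four kinds contribute $x$, $xy$, $y$ and $x^2$, respectively. Hence $p_n$ in \eqref{eq:p} is the total weight of the members of $\mM$ that have $n$ parts and avoid $\overline1$.

Subtract the staircase from $\lambda\in\Aex$ as in Lemma \ref{le:stair}. There are two possibilities.

\textbf{(i)} The parts $1$ and $\overline5$ are not both present. Then $\lambda\in\mA_{\{\overline1\}}$, and $\mu$ is an arbitrary member of $\mM$ avoiding $\overline1$. The contribution is $\sum_{n\ge0}q^{4\binom n2}p_n$.

\textbf{(ii)} Both are present. Then they are the first two parts of $\lambda$, so the sequence $\mu$ starts with $1,\overline1$, of weight $x^2yq^2$. The condition between $\lambda_2=\overline5$ and $\lambda_3$, if the latter exists, says only that $\mu_3$ is positive and is not $\overline1$. Thus $(\mu_3,\mu_4,\ldots)$ is again an arbitrary member of $\mM$ avoiding $\overline1$. The contribution is $x^2yq^2\sum_{n\ge0}q^{4\binom{n+2}{2}}p_n$.

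Since $2+4\binom{n+2}{2}=4\binom n2+6+8n$, the two contributions add up to the left-hand side of \eqref{eq:grouped}. Therefore
\begin{align*}
\sum_{n,m,\ell\ge0}A(n,m,\ell)x^my^\ell q^n&=(-xq;q^2)_\infty(-yq^2;q^4)_\infty\\
&=\sum_{n,m,\ell\ge0}B(n,m,\ell)x^my^\ell q^n,
\end{align*}
which proves the theorem.\qed

\section{Conclusion}\label{sec:conclusion}

We close by making the link with G\"ollnitz's theorem explicit. For $m_1,\ldots,m_6\ge0$ with sum $s$, let
\[
w:=\frac{a^{m_1}b^{m_2}c^{m_3}(ab)^{m_4}(ac)^{m_5}(bc)^{m_6}\,q^{\binom s2+\binom{m_4}{2}+\binom{m_5}{2}+\binom{m_6}{2}}}{(q;q)_{m_1}\cdots(q;q)_{m_6}}.
\]
By \eqref{eq:Euler}, the left-hand side of \eqref{eq:sym} is $\sum w\,(1+abcq^{2s})$. The key identity of \cite{AAG}, in the generating function form of \cite[Section 2]{AAB} with $(Aq,Bq,Cq)=(a,b,c)$, is
\[
\sum w\,q^{-m_6}\big(1-q^{m_1}+q^{m_1+m_6}\big)=(-a,-b,-c;q)_\infty.
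\]
The factor multiplying $w$ equals $1+q^{-m_6}(1-q^{m_1})(1-q^{m_6})$. Its second term vanishes unless $m_1,m_6\ge1$, and the shift $(m_1,m_6)\mapsto(m_1+1,m_6+1)$ changes the contribution of that term into $\sum w\,abcq^{2s}$. So the two left-hand sides agree, and Section 2 proves the key identity as well.

Alladi, Andrews and Berkovich \cite{AAB} extended the key identity to four parameters, with a much longer proof. It would be interesting to know whether a polynomial identity like \eqref{eq:quad} lies behind that extension too.

\begin{thebibliography}{99}

\bibitem{AA}
K. Alladi and G. E. Andrews, A quartic key identity for a partition theorem of G\"ollnitz, \emph{J. Number Theory} \textbf{75} (1999), 220--236.

\bibitem{AAB}
K. Alladi, G. E. Andrews, and A. Berkovich, A new four parameter $q$-series identity and its partition implications, \emph{Invent. Math.} \textbf{153} (2003), 231--260; arXiv:math/0205055.

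\bibitem{AAG}
K. Alladi, G. E. Andrews, and B. Gordon, Generalizations and refinements of a partition theorem of G\"ollnitz, \emph{J. Reine Angew. Math.} \textbf{460} (1995), 165--188.

\bibitem{AB}
K. Alladi and A. Berkovich, A double bounded key identity for G\"ollnitz's (big) partition theorem, arXiv:math/0007001.

\bibitem{And1968}
G. E. Andrews, On $q$-difference equations for certain well-poised basic hypergeometric series, \emph{Quart. J. Math. Oxford Ser. (2)} \textbf{19} (1968), 433--447.

\bibitem{And1976}
G. E. Andrews, \emph{The theory of partitions}, Addison-Wesley, Reading, MA, 1976.

\bibitem{AC}
G. E. Andrews and S. Chern, Linked partition ideals and a family of quadruple summations, arXiv:2301.11137 (2023).

\bibitem{BR}
A. Berkovich and A. Riese, A computer proof of a polynomial identity implying a partition theorem of G\"ollnitz, \emph{Adv. in Appl. Math.} \textbf{28} (2002), 1--16; arXiv:math/0102106.

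\bibitem{CL}
S. Corteel and J. Lovejoy, Overpartitions, \emph{Trans. Amer. Math. Soc.} \textbf{356} (2004), 1623--1635.

\bibitem{Gol}
H. G\"ollnitz, Partitionen mit Differenzenbedingungen, \emph{J. Reine Angew. Math.} \textbf{225} (1967), 154--190.

\bibitem{Kon}
I. Konan, The arithmetical combinatorics of $k,l$-regular partitions, arXiv:2207.12366 (2022).

\bibitem{Rie}
A. Riese, qMultiSum---a package for proving $q$-hypergeometric multiple summation identities, \emph{J. Symbolic Comput.} \textbf{35} (2003), 349--376.

\end{thebibliography}

\end{document}
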